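\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\gd{\delta}
\newcommand\gam{\gamma}
\newcommand\gs{\sigma}
\newcommand\ett{\mathbf 1}
\newcommand\Nge[1]{N_{\ge #1}}

\begin{document}

\title[The giant component for arbitrary edge probabilities]
{The giant component of a random graph with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80; 60C05, 60K35}

\begin{abstract}
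Bollob\'as, Janson and Riordan showed that the giant component of an inhomogeneous random graph is described by a branching process when the matrices of edge probabilities converge to an irreducible kernel. We remove the convergence assumption, and find how much irreducibility is needed.

Suppose that all edge probabilities are at most $\eta=o(1)$, and that every cut with two sides of linear size has expected size at least $\gd n$. For $\eta\ge(\log n)/(4n)$, these assumptions imply the branching process formula if and only if
\[
 \liminf\gd\log(1/\eta)>0\quad\text{and}\quad
 \liminf\gd\log n\ge\max_{s>0}\frac{s}{2\cosh s}=0.3313\ldots.
\]
We also find the exact threshold when $1\ll n\eta\ll\log n$.

With no restriction at all on the edge probabilities or the degrees, we show that cuts of expected size $2n/\log n$ force the giant component to be unique and its order to be concentrated. Cuts of linear expected size force its order to be determined locally, even at the critical point.
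\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Erd\H os and R\'enyi \cite{ER} proved that the largest component of $G(n,c/n)$ has $\rho n+o_p(n)$ vertices, where $\rho$ is the survival probability of a Poisson branching process with mean $c$. The main theorem of Bollob\'as, Janson and Riordan \cite[Theorem 3.1]{BJR} extends this to edge probabilities $\min\{\kappa(x_v,x_w)/n,1\}$, where $\kappa$ is an irreducible kernel satisfying some regularity conditions. The branching process then has many types, and it can survive precisely when the integral operator with kernel $\kappa$ has norm greater than $1$. Following work of Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}, the same authors \cite{BJRcut} weakened the hypothesis to convergence of the rescaled matrices to $\kappa$ in the cut metric.

Even this is a strong restriction, since many sparse sequences of matrices have no convergent subsequence. On the other hand, every matrix $(p_{vw})$ defines a branching process of its own, whose types are the vertices, so the conclusion of the theorem makes sense without a kernel. So does irreducibility, which should mean that the vertex set cannot be divided into two large parts with few edges expected between them.

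Our aim is to prove the theorem in this form. Specifically,
\begin{itemize}
\item we show that the branching process formula holds for all irreducible sequences of matrices with small entries, with no convergence, integrability or degree assumption;
\item we determine how small the cuts may be, including the constant, except in two narrow ranges of the largest entry; and
\item for arbitrary entries, where the Poisson process is no longer the right approximation, we show that the giant component is still unique, concentrated and locally determined.
\end{itemize}

The proofs rest on one estimate. Delete some of the large components, and let $u(v)$ be the probability that $v$ lies in a large component of what remains. Then, whatever the degrees are, each remaining vertex contributes at most $1$ to the total variation of $\log u$ along the weighted edges. Distinct large components rarely touch, so $\log u$ must cover a long interval, and one of its level sets gives a small cut.

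The definitions are in Section~\ref{Smodel} and the results in Section~\ref{Sresults}. Section~\ref{Sex} contains the examples showing that our conditions are necessary. Sections~\ref{Sbp} and~\ref{Sperc} prepare for the main proofs, which are in Section~\ref{Sgiant}. In Section~\ref{Srel} we compare the results with earlier work, and in Section~\ref{Sfurther} we record what is left open.

\section{The model}\label{Smodel}

Throughout, $P=(p_{vw})$ is a symmetric $n\times n$ matrix with entries in $[0,1]$ and zero diagonal. The random graph $G(P)$ on $[n]$ contains each pair $e=vw$ independently with probability $p_e=p_{vw}$. We call $p_e$ the \emph{weight} of $e$, and write $p(S,T)=\sum_{v\in S,w\in T}p_{vw}$. For $0<\gam<1/2$, let
\[
 \gd(P;\gam)=\min\bigl\{p(S,S^c)/n:\ \gam n\le|S|\le(1-\gam)n\bigr\}.
\]
We consider sequences $(P_n)$, where $n$ runs through some infinite set of integers, and put $G_n=G(P_n)$.

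\begin{definition}
The sequence $(P_n)$ is \emph{$\gd_n$-irreducible} if, for each fixed $\gam$, we have $\gd(P_n;\gam)\ge\gd_n$ for all large $n$. It is \emph{irreducible} if $\liminf\gd(P_n;\gam)>0$ for each fixed $\gam$. It is \emph{diffuse} if, for each fixed $\eta>0$, the entries of $P_n$ exceeding $\eta$ have sum $o(n)$.
\end{definition}

Thus an irreducible sequence is $\gd_n$-irreducible for every $\gd_n\to0$.

We write $C_i$ for the order of the $i$th largest component of a graph, $K_v$ for the vertex set of the component of $v$, and $\Nge k$ for the number of $v$ with $|K_v|\ge k$. Clearly
\begin{equation}\label{triv}
 C_1+C_2\le \Nge k+2k.
\end{equation}
The terms whp and $o_p$ have their usual meanings, and logarithms are natural.

\subsection{A branching process}
Let $A=(a_{vw})$ be a symmetric non-negative $n\times n$ matrix. Consider the branching process in which a particle of type $v$ has, independently for each $w$, a Poisson number of children of type $w$ with mean $a_{vw}$. Let $\rho^A_v$ be its survival probability when it starts from one particle of type $v$, and set
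\[
 \rho(A)=\frac1n\sum_v\rho^A_v .
\]
We use the following standard facts; see \cite[Lemma 5.12 and Theorem 6.1]{BJR}. The vector $\rho^A\in[0,1)^n$ solves $f=1-e^{-Af}$, and it dominates every $f\ge0$ with $f\le1-e^{-Af}$. On each irreducible block of $A$, either $\rho^A$ is strictly positive, or $\rho^A$ vanishes and the block has operator norm at most $1$.

\section{Main results}\label{Sresults}

\subsection{The branching process formula}
Let $1/n\le\eta_n\to0$ and $\gd_n>0$. We call the pair $(\eta_n,\gd_n)$ \emph{admissible} if every $\gd_n$-irreducible sequence $(P_n)$ with entries at most $\eta_n$ satisfies
\begin{equation}\label{formula}
 C_1(G_n)=n\rho(P_n)+o_p(n).
\end{equation}
Let
\[
 c_*=\max_{s>0}\frac{s}{e^s+e^{-s}}=0.3313\ldots,
\]
the maximum being attained at $s_*=1.1996\ldots$.

\begin{theorem}\label{Tmain}
Let $1/n\le\eta_n\to0$ and $\gd_n>0$.
\begin{enumerate}
\item[(i)] If the entries of $P_n$ are at most $\eta_n$, then
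\[
 C_1(G_n)+C_2(G_n)\le n\rho(P_n)+o_p(n).
\]
In particular, \eqref{formula} implies that $C_2(G_n)=o_p(n)$.
\item[(ii)] The pair $(\eta_n,\gd_n)$ is admissible if
\begin{equation}\label{cond}
 \liminf\gd_n\log n\ge c_*\quad\text{and}\quad\liminf\gd_n\log(1/\eta_n)>0 .
\end{equation}
If $n\eta_n\ge\frac14\log n$, then it is admissible only if \eqref{cond} holds.
\item[(iii)] Suppose that $n\eta_n=o(\log n)$, and let
\begin{equation}\label{dstar}
 s_n=\log\frac{\log n}{n\eta_n},\qquad \gd_n^*=\frac{n\eta_ns_n^2}{\log^2n}.
\end{equation}
The pair $(\eta_n,\gd_n)$ is admissible if $\liminf\gd_n/\gd_n^*\ge1$. If $n\eta_n\to\infty$, then this condition is also necessary.
\end{enumerate}
\end{theorem}

The two conditions in \eqref{cond} exclude different things. If the first fails, there may be two giant components. If the second fails, there may be none, although $\rho(P_n)$ is bounded away from zero.

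\subsection{Arbitrary edge probabilities}
Our second theorem has no hypothesis other than a lower bound on the cuts.

\begin{theorem}\label{Tgen}
Let $k_n\to\infty$ with $k_n=o(n)$, and let $(P_n)$ be $\gd_n$-irreducible, where
\begin{equation}\label{condgen}
 \liminf\gd_n\log n\ge2\quad\text{and}\quad\liminf\gd_n\log k_n>0.
\end{equation}
Then
\[
 C_1(G_n)=\sum_v\P(|K_v|\ge k_n)+o_p(n)\quad\text{and}\quad C_2(G_n)=o_p(n).
\]
If $(P_n)$ is irreducible, then this holds for every $k_n\to\infty$ with $k_n=o(n)$.
\end{theorem}

Taking $k_n=\lceil\sqrt n\,\rceil$, we see that the first condition in \eqref{condgen} alone gives uniqueness and concentration. The constant $2$ cannot be replaced by anything smaller than $c_*$, and the second condition cannot be weakened; see Section~\ref{Sex}.

The next statement is the direct counterpart of the theorems of \cite{BJR,BJRcut}, which allow a few large entries.

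\begin{corollary}\label{Cdiff}
Let $(P_n)$ be diffuse. Then $C_1(G_n)+C_2(G_n)\le n\rho(P_n)+o_p(n)$. If $(P_n)$ is also irreducible, then \eqref{formula} holds.
\end{corollary}

\subsection{The phase transition}
The norm of $P_n$ cannot decide whether there is a giant component, since $o(n)$ vertices can make it large. When \eqref{formula} holds, the following criterion takes its place.

\begin{proposition}\label{Pcrit}
We have $\liminf\rho(P_n)>0$ if and only if there are $\eps>0$ and vectors $f_n\in[0,1]^n$ such that $P_nf_n\ge(1+\eps)f_n$ and $\sum_vf_n(v)\ge\eps n$ for all large $n$.
\end{proposition}

\section{Examples}\label{Sex}

Here we prove the necessity statements in Theorem~\ref{Tmain}. We use part (i) of that theorem, whose proof does not depend on this section.

Let $\theta,s>0$ satisfy $\theta(e^s+e^{-s})\le1$. A \emph{chain} consists of disjoint sets $B_0,\dots,B_{r+1}$, where $|B_1|=\dots=|B_r|=m$ and the \emph{ends} $B_0$ and $B_{r+1}$ have at least $m$ vertices each. For $0\le i\le r$, total weight $\theta m$ is spread evenly over the pairs between $B_i$ and $B_{i+1}$. Each such pair has weight at most $\theta/m$, and each vertex of an inner layer sends weight $\theta$ to each adjacent layer.

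The function $g(i)=e^{-s(r+1-i)}$ satisfies $\theta(g(i-1)+g(i+1))\le g(i)$ and $g(r+1)=1$. By induction on the maximum length allowed, the expected number of paths through the inner layers from a given vertex of $B_i$, $1\le i\le r$, to $B_{r+1}$ is at most $g(i)$. Hence
\begin{equation}\label{ends}
 \P(\text{the ends are joined within the chain})\le\theta me^{-sr}.
\end{equation}

A \emph{random transversal} of the chain consists of independent uniform vertices $v_i\in B_i$, $0\le i\le r+1$. For any set $S$, the expected number of pairs $v_iv_{i+1}$ separated by $S$ is $1/(\theta m)$ times the weight of the chain's pairs separated by $S$.

\begin{example}\label{Etwo}
\textbf{Two giant components.}
Fix $0<\eps<1/100$. Given $\theta$ and $s$ with $1\le s=o(\log n)$, take one chain with
\[
 r=\lceil s^{-1}\log n\rceil,\qquad m=\lfloor(1-2\eps)n/r\rfloor,
\]
dividing the remaining vertices as equally as possible between the ends. Within each end $B$, give every pair weight $2/|B|$. Each end contains a component of linear order whp, and by \eqref{ends} the ends are whp not joined. Thus $C_2(G_n)=\Theta(n)$ whp, and \eqref{formula} fails by Theorem~\ref{Tmain}(i).

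We claim that $\gd(P_n;\gam)\ge(1-o(1))\theta m/n$ for every fixed $\gam$. Let $\gam n\le|S|\le(1-\gam)n$ and $x_i=|S\cap B_i|/|B_i|$. We may assume that $p(S,S^c)\le\theta m=o(n)$. A random transversal shows that
\[
 p(S,S^c)\ge\theta m\Bigl(1-\prod_ix_i-\prod_i(1-x_i)\Bigr).
\]
If an end $B_i$ has at least $\gam n/3$ vertices outside $S$, then the pairs within it contribute at least $2x_i\gam n/3$ to the cut, so $x_i=o(1)$. Otherwise $\sum_{i=1}^r(1-x_i)\ge\gam r/3\to\infty$. In either case $\prod x_i=o(1)$. By symmetry $\prod(1-x_i)=o(1)$, and the claim follows.

First take $s=s_*$ and $\theta=1/(2\cosh s_*)$. Then
\[
 \theta m/n\sim(1-2\eps)c_*/\log n.
\]
Since $\theta/s=0.230\ldots$, all entries are at most $(\log n)/(4n)$ for large $n$. As $\eps$ is arbitrary, and we may pass to a subsequence, the first condition in \eqref{cond} is necessary.

Next suppose that $1\ll n\eta_n\ll\log n$, and take $s=s_n-2\log s_n$ and $\theta=\eta_nm$. Then $\theta\le se^{-s_n}$, so $\theta(e^s+e^{-s})\le2/s_n\le1$ for large $n$. All entries are at most $\eta_n$, and $\theta m/n\sim(1-2\eps)^2\gd_n^*$. This proves the necessity in Theorem~\ref{Tmain}(iii).
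\end{example}

\begin{example}\label{Enone}
\textbf{No giant component.}
Suppose that the first condition in \eqref{cond} holds and the second fails. Along a subsequence $\gd_n\log(1/\eta_n)\to0$, and so $1/\eta_n=n^{o(1)}$. Let
\[
 m=\lceil1/\eta_n\rceil,\quad r=\lceil2\log m\rceil,\quad s=1,\quad\theta=1/4.
\]
Take $M=\lfloor n/((2r+1)m)\rfloor$ disjoint chains, each with $|B_0|=rm$ and $|B_{r+1}|=m$, and leave the other $o(n)$ vertices isolated. Give the pairs within each $B_0$ weight $2/(rm)$. Let $H$ be the union of the $M$ sets $B_{r+1}$, and give all pairs within $H$ weight $\theta/(Mm)$. For large $n$ all entries are at most $\eta_n$. Also $\rho(P_n)\ge1/3$, by comparison with a single-type process in each $B_0$.

The expected number of vertices of one chain that are joined to $H$ is at most
\[
 m+m\sum_{i=1}^rg(i)+(2r+1)m\cdot\theta me^{-r}=o(rm).
\]
A component avoiding $H$ has at most $2rm=o(n)$ vertices. Hence $C_1(G_n)=o_p(n)$.

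To bound the cuts, choose two chains independently and uniformly, take a random transversal of each, and link their last vertices. The expected number of links of the resulting walk separated by $S$ is at most $2p(S,S^c)/(\theta Mm)$. Choosing $v_i$ from a transversal with probability proportional to $|B_i|$ gives a uniform vertex of the union of the chains, so the walk contains two independent such vertices. If $\gam n\le|S|\le(1-\gam)n$, then $S$ separates these with probability at least $\gam-o(1)$. It follows that $\gd(P_n;\gam)=\Omega(1/r)$ for each fixed $\gam$, so $(P_n)$ is $\gd_n$-irreducible. Thus the second condition in \eqref{cond} is necessary.

With $m=k_n$, the same construction has $\E\Nge{k_n}\ge n/3$ for large $n$. So the second condition in \eqref{condgen} is needed too.
\end{example}

\section{Branching process lemmas}\label{Sbp}

As there is no limit object, we need continuity estimates for $\rho$ that are uniform over all matrices. We obtain them from a variational principle. For $x\in[0,1]$ and $f\in[0,1]^n$, let
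\[
 I(x)=\sum_{j\ge2}\frac{x^j}{j(j-1)},\qquad
 \Psi_A(f)=\tfrac12\langle f,Af\rangle-\sum_vI(f_v).
\]
Note that $0\le I\le1$ and $I'(x)=-\log(1-x)$. The next lemma uses convexity in the variable $f^2$, a device familiar from sublinear elliptic equations; compare Brezis and Oswald \cite{BO}.

\begin{lemma}\label{Lvar}
For every symmetric non-negative $A$ and every $f\in[0,1]^n$,
\[
 \Psi_A(\rho^A)-\Psi_A(f)\ge\frac1{12}\sum_v|f_v-\rho_v^A|^3.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho^A$, and let $q(x)=I'(x)/x$, with $q(0)=1$. We claim that
\[
 \langle f,Af\rangle\le\sum_vq(\rho_v)f_v^2,
\]
with equality for $f=\rho$. On a block where $\rho=0$, this holds because the norm is at most $1$. On any other block it follows from $2f_vf_w\le f_v^2\rho_w/\rho_v+f_w^2\rho_v/\rho_w$ and $(A\rho)_v=I'(\rho_v)$. Therefore
\[
 \Psi_A(\rho)-\Psi_A(f)\ge\sum_v\sum_{j\ge2}
 \frac{f_v^j-\rho_v^j-\frac j2\rho_v^{j-2}(f_v^2-\rho_v^2)}{j(j-1)}.
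\]
Every term is non-negative, since $y\mapsto y^{j/2}$ is convex. The term with $j=3$ is $(f_v-\rho_v)^2(2f_v+\rho_v)/12\ge|f_v-\rho_v|^3/12$.
\end{proof}

\begin{lemma}\label{Lcont}
Let $A$ be symmetric and non-negative.
\begin{enumerate}
\item[(i)] If $0<t\le1$, then $0\le\rho(A)-\rho(tA)\le(12(1-t))^{1/3}$.
\item[(ii)] If $A'$ is symmetric and $0\le A'\le A$, then
\[
 0\le\rho(A)-\rho(A')\le\Bigl(\frac6n\sum_{v,w}(a_{vw}-a'_{vw})\Bigr)^{1/3}.
\]
\item[(iii)] If $\beta$ is real and $f$ maximizes $\Psi_A(f)+\beta\sum_vf_v$ on $[0,1]^n$, then
\[
 \frac1n\sum_v|f_v-\rho_v^A|\le\sqrt{12|\beta|}.
\]
Moreover, $1-f_v=e^{-(Af)_v-\beta}$ whenever $f_v>0$, and if $\beta>0$ then $f_v>0$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds in (i) and (ii) hold by monotonicity. By Lemma~\ref{Lvar}, $\rho^A$ maximizes $t\Psi_A(f)=\Psi_{tA}(f)+(1-t)\sum I(f_v)$. Hence $\Psi_{tA}(\rho^{tA})-\Psi_{tA}(\rho^A)\le(1-t)n$. Similarly, $\Psi_{A'}(\rho^{A'})-\Psi_{A'}(\rho^A)\le\frac12\sum(a_{vw}-a'_{vw})$. Lemma~\ref{Lvar} and Jensen's inequality now give (i) and (ii).

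For (iii), put $d=n^{-1}\sum|f_v-\rho^A_v|$. Then $nd^3/12\le\Psi_A(\rho^A)-\Psi_A(f)\le|\beta|nd$. The remaining statements hold because the partial derivative in $f_v$ is $(Af)_v+\beta+\log(1-f_v)$, which tends to $-\infty$ as $f_v\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pcrit}]
Given $f_n$, let $g=\eps f_n/(1+\eps)$. As in \cite[Lemma 5.13]{BJR}, we have $-\log(1-g)\le g/(1-g)\le(1+\eps)g\le P_ng$, and so $\rho^{P_n}\ge g$. Conversely, if $\liminf\rho(P_n)>0$, then Lemma~\ref{Lcont}(i) gives a fixed $t<1$ with $\liminf\rho(tP_n)>0$. The vector $f_n=\rho^{tP_n}$ satisfies $tP_nf_n\ge f_n$.
\end{proof}

\begin{lemma}\label{Llocal}
If the entries of $P=P_n$ are at most $\eta=\eta_n$, and $k=k_n\to\infty$ with $k\eta\to0$, then $\E\Nge k=n\rho(P)+o(n)$.
\end{lemma}

\begin{proof}
For the lower bound, take $f$ as in Lemma~\ref{Lcont}(iii), with $A=P$ and $\beta=-k\eta$. Explore $K_v$, starting with $v$ active. At each step, deactivate an active vertex $x$, reveal its edges to the undiscovered vertices, and activate the new neighbours. Stop when no vertex is active or at least $k$ vertices have been discovered.

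Let $X$ be the product of $1-f_w$ over the active vertices $w$. If $S$ is the set discovered before a step, then that step replaces the factor $1-f_x$ by a factor with conditional mean
\[
 \prod_{w\notin S}(1-p_{xw}f_w)\le\min\bigl\{1,e^{-(Pf)_x+k\eta}\bigr\}\le1-f_x.
\]
Thus $X$ is a non-negative supermartingale. It ends at $1$ if $|K_v|<k$, so $\P(|K_v|\ge k)\ge f_v$. Summing, $\E\Nge k\ge n\rho(P)-n\sqrt{12k\eta}$.

For the upper bound, take $f$ as in Lemma~\ref{Lcont}(iii), with $A=P/(1-\eta)$ and $\beta=k^{-1/2}$. Mark the vertices independently with probability $1-e^{-\beta}$, and let $u_v$ be the probability that $K_v$ contains a mark. Let $U'$ be the set of vertices joined to a mark in $G_n-v$. By Harris's inequality,
\[
 1-u_v=e^{-\beta}\E\prod_{w\in U'}(1-p_{vw})
 \ge e^{-\beta}\prod_w(1-p_{vw}u_w)\ge e^{-\beta-(Au)_v}.
\]
If $\lambda=\max_vu_v/f_v$ exceeded $1$, then at a maximizing vertex strict concavity would give $u_v\le1-e^{-\lambda(\beta+(Af)_v)}<\lambda f_v$, which is absurd. So $u\le f$, and
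\[
 (1-e^{-\beta k})\E\Nge k\le\sum_vu_v\le n\rho(A)+n\sqrt{12\beta}.
\]
Finally, $\rho(A)=\rho(P)+o(1)$ by Lemma~\ref{Lcont}(i).
\end{proof}

\section{Percolation lemmas}\label{Sperc}

In this section $P$ is arbitrary and $G=G(P)$.

\subsection{Concentration}
Our first lemma combines the splitting of a spanning tree with the van den Berg--Kesten inequality \cite{BK}, an idea that we take from Hutchcroft \cite{Hlong}. That inequality says that the probability that several increasing events are witnessed by disjoint sets of edges is at most the product of their probabilities.

\begin{lemma}\label{LBK}
Let $k\ge2$ and $0\le x_w\le b/(3k)$ for all $w$, where $b>0$. Put $Y=\sum_wx_w\ett[|K_w|\ge k]$ and $y=\E Y$. Then $\Var Y\le by$. Moreover, for every $\tau>0$ and every vertex $v$,
\[
 \P(Y\ge2y+\tau)\le e^{-\tau/b},\qquad
 \E\bigl(Y\ett[|K_v|\ge k]\bigr)\le(y+b)\P(|K_v|\ge k).
\]
In particular, $\Var\Nge k\le3kn$.
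\end{lemma}

\begin{proof}
Put $r=k-1$. Every tree with at least $r$ edges is an edge-disjoint union of subtrees with between $r$ and $3r$ edges. Indeed, if it has more than $3r$ edges, root it and take a lowest vertex with at least $r$ edges below it. Each branch at this vertex has at most $r$ edges, so some union of branches has between $r$ and $2r$. Remove this union and repeat.

Split a spanning tree of each component of order at least $k$ in this way, and assign each of its vertices to one subtree containing it. This divides these vertices into \emph{cells} of $x$-weight at most $b$. For vertices $w$ in distinct cells, the events $\{|K_w|\ge k\}$ have disjoint witnesses. Treating the cell of $v$ separately gives the second displayed inequality.

Now expand $Y^j$, and group the $j$-tuples of vertices by the partition $\pi$ of $[j]$ that the cells induce. Sum first over all but one index in each block of $\pi$, and then apply the van den Berg--Kesten inequality. This gives
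\[
 \E Y^j\le\sum_\pi b^{j-|\pi|}y^{|\pi|}=\E(b\xi)^j,
\]
where $\xi$ is Poisson with mean $y/b$. The case $j=2$ bounds the variance. Also $\E e^{Y/b}\le\E e^\xi\le e^{2y/b}$, which gives the tail bound.
\end{proof}

\subsection{Contacts between components}
Let $Z$ be a random set of \emph{seeds}, containing each vertex with probability $h$, independently of the other vertices and of $G$. Call a component \emph{seeded} if it meets $Z$, and let $K(Z)$ be the union of the seeded components. Let $W$ be the total weight of the pairs whose ends lie in two different seeded components.

Part (i) below is a form of Hutchcroft's two-ghost inequality \cite{Hghost,Hlong}, which goes back to Aizenman, Kesten and Newman \cite{AKN}. We need a version in which the degrees do not appear. The derivative estimate in its proof is of the type used by O'Donnell and Servedio \cite{OS}.

\begin{lemma}\label{Lghost}
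\textup{(i)} We have $\E W\le n\sqrt h$.

\textup{(ii)} If $0<\eps<1$, then there is a $t\in[1-\eps,1]$ such that $\E W\le hn/\eps$ for the matrix $tP$.
\end{lemma}

\begin{proof}
Let $M$ be the number of seeded components. Adding an edge decreases $M$ by $1$ if it joins two seeded components, and otherwise leaves $M$ unchanged. Thus in $G(tP)$ we have $-\frac{d}{dt}\E M\ge\E W$. Since $0\le\E M\le hn$, part (ii) follows.

For (i), we may assume by continuity that $0<p_e<1$ for every pair $e$. Write $p_e=1-e^{-a_e}$, and now let $e$ be present with probability $1-e^{-ta_e}$. A prime denotes the derivative at $t=1$. Since $a_e\ge p_e$,
\[
 -(\E M)'=\sum_ea_e\P(\text{$e$ has its ends in different seeded components})\ge\E W.
\]

We claim that $\P(|K_v|>j)'\le\sqrt j/2$. Explore $K_v$ by testing, one at a time, pairs joining a discovered vertex to an undiscovered one. Stop when $j$ edges have been found or no such untested pair remains. The logarithmic derivative of the probability of the observed sequence of answers is
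\[
 R=\sum_{e\text{ tested}}\frac{a_e}{p_e}\bigl(\ett[e\in G]-p_e\bigr).
\]
The summands are martingale differences with conditional variances $a_e^2(1-p_e)/p_e$. These are at most $p_e$, because $a\le2\sinh(a/2)$. Hence $\E R^2$ is at most the expected number of edges found, which is at most $j$. The derivative in question is the covariance of $R$ and $\ett[|K_v|>j]$, so the claim follows from the Cauchy--Schwarz inequality.

Finally, $\E M=\sum_v\E g(|K_v|)$, where $g(j)=(1-(1-h)^j)/j$ is decreasing and at most $\min\{h,1/j\}$. Therefore
\begin{align*}
 -(\E M)'&\le\frac n2\sum_{j\ge1}\bigl(g(j)-g(j+1)\bigr)\sqrt j
 =\frac n2\sum_{j\ge1}g(j)\bigl(\sqrt j-\sqrt{j-1}\bigr)\\
 &\le\frac n2\int_0^\infty\min\{h,1/x\}\frac{dx}{2\sqrt x}=n\sqrt h.\qedhere
\end{align*}
\end{proof}

\subsection{A gradient estimate}

\begin{lemma}\label{Lgrad}
Let $\mathcal U$ be a family of vertex sets closed under taking supersets, and let $U=\{v:K_v\in\mathcal U\}$ and $u(v)=\P(v\in U)$. Then, for every $v$,
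\[
 \sum_wp_{vw}\bigl(u(w)-u(v)\bigr)_+\le\E\bigl(p(v,U)\ett[v\notin U]\bigr)\le u(v).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $u(w)-u(v)\le\P(w\in U,\,v\notin U)$. For the second, define $U'$ in the same way as $U$, but in $G-v$. Put $X=p(v,U')$ and $Q=\prod_{w\in U'}(1-p_{vw})$. If $v$ has a neighbour in $U'$, then $v\in U$, so $u(v)\ge\E(1-Q)$. If $v\notin U$, then $U=U'$ and $v$ has no neighbour in $U'$, so the middle expression is at most $\E(XQ)$. Now $(1+X)Q\le(1+X)e^{-X}\le1$, that is, $XQ\le1-Q$.
\end{proof}

We shall apply this as follows. For fixed sets $Z$ and $V$, and for $v\notin V$, let $u_V(v)$ be the probability that the component of $v$ in $G-V$ meets $Z$. Put $u_V=0$ on $V$. Note that $u_V$ decreases as $V$ grows. Given $0<\gs<1$, define
\begin{gather*}
 \phi_V=\log\max\{u_V,\gs\},\qquad
 \Lambda(V)=\sum_{v\in V}\sum_wp_{vw}u_V(w),\\
 D_V(v)=\sum_wp_{vw}\bigl(e^{\phi_V(w)-\phi_V(v)}-1\bigr)_+ .
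\end{gather*}
Lemma~\ref{Lgrad} for $G-V$ gives the first of the bounds
\begin{equation}\label{D}
 D_V(v)\le1\quad(v\notin V),\qquad\sum_{v\in V}D_V(v)\le\Lambda(V)/\gs,
\end{equation}
and the second is immediate. For a pair $e=vw$, write $\nabla_e\phi=|\phi(v)-\phi(w)|$. The pair $e$ contributes $p_e(e^{\nabla_e\phi_V}-1)\ge p_e\nabla_e\phi_V$ to $D_V$ at its \emph{lower end}, the end where $\phi_V$ is smaller.

The set $V$ will be random. Reveal $Z$, and then reveal the seeded components one at a time, in the order of their least seeds. A \emph{stopping set} is the union $V$ of the components revealed up to a stopping time. No pair within $V^c$ has then been examined, so $u_V(v)$ is the conditional probability that $v\in K(Z)\setminus V$. Consequently,
\begin{equation}\label{Lam}
 \E\Lambda(V)=\E p\bigl(V,K(Z)\setminus V\bigr)\le\E W .
\end{equation}

Lastly, say that $vw$ \emph{crosses the level $x$} of a function $\phi$ if $\phi(v)\le x<\phi(w)$ or vice versa. Suppose that both $\{\phi\le x\}$ and $\{\phi>x\}$ have at least $\gam n$ elements for every $x$ in an interval $J$. Integrating over $J$, we obtain
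\begin{equation}\label{coarea}
 \gd(P;\gam)\,n|J|\le\sum_ep_e\min\{\nabla_e\phi,|J|\},
\end{equation}
where the sum is over the pairs that cross some level in $J$.

\section{The giant component}\label{Sgiant}

Throughout this section $\ell=\lceil n/\log n\rceil$. We show first that few vertices lie in large components of order less than $\ell$, and then that the components of order at least $\ell$ are essentially a single one.

\subsection{Components of intermediate order}

\begin{proposition}\label{Pmid}
Let $(P_n)$ be $\gd_n$-irreducible, and let $k=k_n\to\infty$ with $\liminf\gd_n\log k>0$. Then $\Nge k\le\Nge\ell+o_p(n)$.
\end{proposition}

\begin{proof}
Take $h=k^{-1/2}$, $\gs=h^{1/4}$ and $L=\log(1/\gs)$. Then $L\to\infty$, and there is a $c>0$ with $\gd_nL\ge c$ for large $n$. Fix an integer $q>\max\{1,24/c\}$ and a small $\gam>0$. Let $\mathcal B$ be the event that more than $2q\gam n$ vertices lie in seeded components of order less than $\gam n$. The expected number of vertices in unseeded components of order at least $k$ is at most $ne^{-hk}=o(n)$. Since $\ell=o(n)$ and $q$ does not depend on $\gam$, it suffices to prove that $\P(\mathcal B)\to0$.

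Define stopping sets $\emptyset=V_0\subseteq V_1\subseteq\dots\subseteq V_q$ as follows. To obtain $V_j$ from $V_{j-1}$, reveal seeded components until at least $\gam n$ vertices have been added or none is left. Each round uses fewer than $2\gam n$ vertices from components of order less than $\gam n$. So on $\mathcal B$ we have $|V_j\setminus V_{j-1}|\ge\gam n$ for all $j$. Write $u_j$, $\phi_j$ and $D_j$ for the functions associated with $V_j$.

By \eqref{Lam} and Lemma~\ref{Lghost}(i), $\E\Lambda(V_j)\le\gs^2n$. The expected number of $v\in K(Z)\setminus V_{j-1}$ with $u_{j-1}(v)<\gs^{1/4}$ is at most $\gs^{1/4}n$. So, by Markov's inequality, the following hold for all $j$ on $\mathcal B$, outside an event of probability $o(1)$:
\begin{gather}
 \Lambda(V_j)/\gs\le\gs^{1/2}n,\label{m1}\\
 \bigl|\{v\in V_j\setminus V_{j-1}:u_{j-1}(v)\ge\gs^{1/4}\}\bigr|\ge\gam n/2.\label{m2}
\end{gather}
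We show that this is impossible for large $n$.

Let $F_j=\phi_{j-1}-\phi_j$. Then $F_j\ge0$ and $\sum_jF_j\le L$, so each vertex lies in at most three of the sets $S_j=\{F_j>L/4\}$. The vertices counted in \eqref{m2} have $F_j\ge3L/4$, and hence $F_i\le L/4$ for $i\ne j$. As $q\ge2$, we may apply \eqref{coarea} to $F_j$, with $J=(L/2,3L/4)$ and with $\gam/2$ in place of $\gam$. Thus
\begin{equation}\label{m3}
 cn/4\le\sum_ep_e\min\{\nabla_eF_j,L/4\},
\end{equation}
where every pair in the sum has an end at which $F_j>L/2$.

We have $\nabla_eF_j\le\nabla_e\phi_{j-1}+\nabla_e\phi_j$. By \eqref{D} and \eqref{m1}, the pairs with both ends in $S_j$ therefore contribute at most
\[
 \sum_{v\in S_j}\bigl(D_{j-1}(v)+D_j(v)\bigr)\le2|S_j|+o(n).
\]
Every other pair in \eqref{m3} has $\nabla_eF_j>L/4$, so $\nabla_e\phi_i>L/8$ for $i=j-1$ or $i=j$. Since $\sum_vD_i(v)\le2n$, such pairs have total weight at most $4n/(e^{L/8}-1)$, and they contribute $o(n)$. Summing \eqref{m3} over $j$ gives $qcn/4\le6n+o(n)$, contrary to the choice of $q$.
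\end{proof}

\subsection{Uniqueness}
From now on the seeds have density $h=(\log n)^2/n$.

\begin{proposition}\label{Puniq}
Let $(P_n)$ be $\gd_n$-irreducible. Then $\Nge\ell\le C_1+o_p(n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\liminf\gd_n\log n\ge2$;
\item[(b)] $\E W\le\log^3n$, the entries of $P_n$ are at most $n^{-\beta}$ for a fixed $\beta\in(0,1)$, and $\liminf\gd_n\log n\ge c_*$;
\item[(c)] $\E W\le\log^3n$, the entries of $P_n$ are at most $\eta_n$, where $1\le n\eta_n=o(\log n)$, and $\liminf\gd_n/\gd_n^*\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $\log n$ components of order at least $\ell$, and each is unseeded with probability at most $1/n$. So whp they are all seeded. If the conclusion fails, then there is a $\gam\in(0,1/2)$ such that, along a subsequence,
\[
 \P\bigl(|K(Z)|\ge C_1+2\gam n\bigr)\ge\gam.
\]
Reveal seeded components until their union $V$ has at least $\gam n$ vertices or none is left. Then $|V|\le\gam n+C_1$, so $\E\sum_vu_V(v)=\E|K(Z)\setminus V|\ge\gam^2n$. Hence $\sum_vu_V(v)\ge\gam^2n/2$ with probability at least $\gam^2/2$. When this happens, some seed lies outside $V$, and so
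\begin{equation}\label{u1}
 |V|\ge\gam n\quad\text{and}\quad\bigl|\{v:u_V(v)\ge\gam^2/4\}\bigr|\ge\gam^2n/4.
\end{equation}

Let $\gs=n^{-1/2}\log^2n$ in case (a), and $\gs=n^{-1}\log^4n$ otherwise. By \eqref{Lam}, together with Lemma~\ref{Lghost}(i) in case (a), we have $\E\Lambda(V)/\gs\le n/\log n$. Thus whp
\begin{equation}\label{u2}
 \Lambda(V)/\gs\le n/\sqrt{\log n}\quad\text{and}\quad|Z|\le\log^3n.
\end{equation}
For each large $n$ in the subsequence, fix an outcome $(Z,V)$ satisfying \eqref{u1} and \eqref{u2}. In case (b) we shall impose one more condition, which also holds whp. Drop the subscript $V$. By \eqref{D},
\begin{equation}\label{u3}
 \sum_{v\in V}D(v)=o(n),\qquad\sum_vD(v)\le(1-\gam+o(1))n.
\end{equation}
By \eqref{u1}, every level of $\phi$ in $J_0=(\log\gs,\log(\gam^2/4))$ has at least $\gam^2n/4$ vertices on each side. It is therefore crossed by weight at least $\gd_nn$.

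\medskip
\emph{Case} (a).
Here $|J_0|\sim\frac12\log n$. By \eqref{coarea} and \eqref{u3}, $\gd_n\log n\le2(1-\gam)+o(1)$, a contradiction.

\medskip
\emph{Case} (b).
We improve \eqref{D} at most of the vertices where $u$ is small. Let $k=\lceil n^{\beta/2}\rceil$, $b=3kn^{-\beta}$ and $\tau=\gam/10$. For $v\notin V$, let $\theta(v)$ be the probability that $v$ lies in a component of $G_n-V$ of order at least $k$, and put $\theta=0$ on $V$.

Before $(Z,V)$ is fixed, $\E\sum_v(\theta(v)-u(v))_+$ is at most the expected number of vertices in unseeded components of order at least $k$. This is $o(n)$, by Proposition~\ref{Pmid} and the first paragraph of this proof. We may therefore choose $(Z,V)$ so that also
\begin{equation}\label{u4}
 \sum_v\bigl(\theta(v)-u(v)\bigr)_+=o(n).
\end{equation}

Probabilities now refer to $G_n-V$, with $Z$ and $V$ fixed. Let $U$ be the union of its seeded components, write $\bar u=\max\{u,\gs\}$, and set
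\[
 T=\{v\notin V:\theta(v)\le\tau\},\qquad T'=\{v\notin V:\theta(v)\le\tau^2\}.
\]
Let $v\in T$, and apply Lemma~\ref{LBK} with $x_w=p_{vw}$, so that $y=\sum_wp_{vw}\theta(w)$. Split $\E Y$ according to whether $|K_v|<k$ or not. Lemmas~\ref{Lgrad} and~\ref{LBK} give $y\le\theta(v)+(y+b)\theta(v)$. Hence, for large $n$,
\begin{equation}\label{u5}
 \sum_wp_{vw}\theta(w)\le2\theta(v)\qquad(v\in T).
\end{equation}
In particular $\P(Y\ge5\tau)\le e^{-\tau/b}$. Since $p(v,U)\le Y+|Z|kn^{-\beta}\le Y+\tau$, it follows that
\[
 \E\bigl(p(v,U)\ett[v\in U]\bigr)\le6\tau u(v)+ne^{-\tau/b}\le7\tau\bar u(v).
\]
Adding the second inequality of Lemma~\ref{Lgrad}, we obtain
\begin{equation}\label{u6}
 \sum_wp_{vw}\frac{u(w)}{\bar u(v)}\le1+7\tau\qquad(v\in T).
\end{equation}

Apply \eqref{coarea} with $J=(\log\gs+2,\log(\tau^2/2))\subseteq J_0$, noting that $|J|\sim\log n$. Let $e=vw$ cross a level in $J$, with lower end $v$. Then $u(v)\le\tau^2/2$, while $u(w)>e^2\gs$ and so $w\notin V$. If $v\notin T'$, then either $v\in V$ or $\theta(v)-u(v)\ge\tau^2/2$. By \eqref{u4} there are $o(n)$ vertices of the latter kind. So, by \eqref{D} and \eqref{u3}, the pairs with $v\notin T'$ contribute $o(n)$ to \eqref{coarea}.

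For the pairs with $v\in T'$ we use the inequality
\begin{equation}\label{u7}
 \nabla_e\phi\le c_*\Bigl(\frac{u(w)}{\bar u(v)}+\frac{u(v)}{\bar u(w)}\Bigr).
\end{equation}
If $u(v)\ge\gs$, this is the definition of $c_*$. Otherwise $s=\nabla_e\phi\ge2$, the first fraction equals $e^s$, and $se^{-s}\le2e^{-2}<c_*$.

Multiply \eqref{u7} by $p_e$ and sum. The first fraction gives a term of \eqref{u6} at $v$. If $w\in T$, the second gives a term of \eqref{u6} at $w$, and no term is used twice. If $w\notin T$, the second fraction is at most $1$ and $\theta(w)>\tau$. By \eqref{u5}, each $v\in T'$ sends weight at most $2\tau$ to such vertices $w$. Altogether,
\[
 \gd_nn|J|\le c_*\bigl((1+7\tau)(1-\gam)+2\tau\bigr)n+o(n)\le c_*(1-\gam/10)n+o(n).
\]
This contradicts $\liminf\gd_n\log n\ge c_*$.

\medskip
\emph{Case} (c).
Let $s=s_n$ be as in \eqref{dstar}. Then $s\to\infty$, $s\le\log\log n$ and $\gd_n^*\log n=s^2e^{-s}$. Take $J=(\log\gs+s,\log(\gam^2/4))$, so that again $|J|\sim\log n$. Let $\lambda(x)$ be the weight of the pairs with $\nabla_e\phi>s$ that cross the level $x$. Since $z/(e^z-1)$ is decreasing, \eqref{u3} gives
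\[
 \int_J\lambda(x)\,dx\le\frac{s}{e^s-1}\sum_vD(v)=o(\gd_n^*n\log n).
\]
Let $m(x)$ be the number of vertices with $|\phi(v)-x|\le s$. For $x\in J$ none of these is in $V$, so $\int_Jm(x)\,dx\le2s(1-\gam)n$. At most $m(x)^2/4$ pairs with $\nabla_e\phi\le s$ cross the level $x$. Hence $\gd_nn\le\eta_nm(x)^2/4+\lambda(x)$, and so
\[
 \sqrt{\gd_nn}\le\tfrac12\sqrt{\eta_n}\,m(x)+\sqrt{\lambda(x)}\qquad(x\in J).
\]
Average over $J$, using Jensen's inequality for the last term. We find that
\[
 \sqrt{\gd_nn}\le(1-\gam)\frac{\sqrt{\eta_n}\,sn}{|J|}+o\bigl(\sqrt{\gd_n^*n}\bigr)
 =(1-\gam+o(1))\sqrt{\gd_n^*n},
\]
which is again a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Write $k=k_n$. Propositions~\ref{Pmid} and~\ref{Puniq}(a) give $\Nge k\le C_1+o_p(n)$. By \eqref{triv}, it follows that $C_1=\Nge k+o_p(n)$ and $C_2=o_p(n)$. By Lemma~\ref{LBK}, $\Var\Nge k\le3kn=o(n^2)$, which completes the proof of the first assertion. For an irreducible sequence, take $\gd_n=2/\log k_n$.
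\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
If $k\to\infty$ and $k\eta_n\to0$, then $k=o(n)$. So Lemmas~\ref{Llocal} and~\ref{LBK} show that
\begin{equation}\label{Nk}
 \Nge k(G(Q_n))=n\rho(Q_n)+o_p(n)
\end{equation}
for any matrices $Q_n$ with entries at most $\eta_n$. With \eqref{triv}, this proves (i).

The necessity statements were proved in Section~\ref{Sex}. For sufficiency, use Lemma~\ref{Lghost}(ii) to choose $t_n\in[1-1/\log n,1]$ such that $\E W\le\log^3n$ for the matrix $Q_n=t_nP_n$. The sequence $(Q_n)$ is $t_n\gd_n$-irreducible, and $t_n\gd_n\sim\gd_n$. We claim that, for some $k$ as in \eqref{Nk},
\begin{equation}\label{final}
 C_1(G(Q_n))\ge\Nge k(G(Q_n))-o_p(n).
\end{equation}

In (iii), take $k=\ell$ and apply Proposition~\ref{Puniq}(c). In (ii), take $k=\lceil\eta_n^{-1/2}\rceil$, so that Proposition~\ref{Pmid} applies. By considering subsequences, we may assume that $\gd_n\log n$ either tends to infinity or is bounded. In the first case Proposition~\ref{Puniq}(a) applies. In the second, \eqref{cond} implies that $\eta_n\le n^{-\beta}$ for some fixed $\beta\in(0,1)$ and all large $n$, so Proposition~\ref{Puniq}(b) applies. This proves \eqref{final}.

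We may couple the graphs so that $G(Q_n)\subseteq G_n$. By Lemma~\ref{Lcont}(i), $\rho(Q_n)=\rho(P_n)+o(1)$. So \eqref{Nk} and \eqref{final} give $C_1(G_n)\ge n\rho(P_n)-o_p(n)$, which together with (i) is \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cdiff}]
Choose $\eta_n\to0$ so slowly that the entries of $P_n$ exceeding $\eta_n$ have sum $r_n=o(n)$. Let $Q_n$ be obtained by replacing these entries by $0$. Choose $k\to\infty$ with $k\eta_n\to0$ and $k(r_n+1)=o(n)$. Adding an edge increases $\Nge k$ by at most $2k$. Hence, by Lemmas~\ref{Llocal} and~\ref{Lcont}(ii),
\[
 \E\Nge k(G_n)=\E\Nge k(G(Q_n))+o(n)=n\rho(Q_n)+o(n)=n\rho(P_n)+o(n).
\]
The first assertion now follows from \eqref{triv} and Lemma~\ref{LBK}, and the second from Theorem~\ref{Tgen}.
\end{proof}

\section{Relationship to earlier results}\label{Srel}

\subsection{Kernels and the cut metric}
Suppose that $nP_n$ converges in the cut metric to an integrable kernel $\kappa$. By \cite[Lemma 1.6]{BJRcut}, this covers the model of \cite{BJR}. Then $(P_n)$ is diffuse \cite[Section 2]{BJRcut}, and $\rho(P_n)\to\rho(\kappa)$ \cite[Theorem 1.9]{BJRcut}. If $\kappa$ is irreducible, then so is $(P_n)$, by \cite[Lemma 7]{BBCR} applied to $\min\{\kappa,1\}$. Thus the laws of large numbers in \cite[Theorem 3.1]{BJR} and \cite[Theorem 1.1]{BJRcut} are the convergent case of Corollary~\ref{Cdiff}.

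For a sequence not covered by those theorems, replace each vertex of a cubic expander by $m$ copies, where $m\to\infty$ and $m=o(n)$. Join copies of adjacent vertices with arbitrary probabilities between $a/m$ and $a'/m$, where $0<a<a'$ are fixed. This sequence is irreducible and diffuse. It has no subsequence converging to a kernel, since a fixed proportion of the weight lies within the parts of a partition into arbitrarily many nearly equal parts.

Theorem~\ref{Tmain} also goes beyond \cite{BBCR,BJRcut} when the entries are at most $K/n$. It then allows cuts as small as $Kn(\log\log n/\log n)^2$, and so applies to sequences whose limit kernel is reducible.

\subsection{Expanders}
Alon, Benjamini and Stacey \cite{ABS} proved that percolation on an expander of bounded degree has at most one giant component. They suggested \cite[Section 2.1]{ABS} that a sublinear lower bound on edge boundaries should be enough, and noted that their proof permits a slight weakening. Theorem~\ref{Tgen} and Example~\ref{Etwo} show that, for general independent edges, the correct order for the expected size of the cuts is $n/\log n$. As in \cite{ABS}, our argument compares upper and lower bounds on the number of pairs that would join two large components. The gradient estimate replaces the local modifications used there, which depend on the degrees.

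Alimohammadi, Borgs and Saberi \cite{AlBS} considered locally convergent large-set expanders of bounded average degree. They showed that the density of the giant component converges to the percolation probability of the limit, except possibly at the critical point. For a deterministic sequence, Theorem~\ref{Tgen} with $k_n$ growing slowly gives this at the critical point too, and without the bound on the average degree.

\subsection{Graphs of large degree}
Let $H$ be any graph in which each set $S$ of at most $n/2$ vertices sends at least $i|S|$ edges to its complement. Retain each edge with probability $p$, where $1/n\le p\to0$. Theorem~\ref{Tmain}(ii) gives \eqref{formula} as soon as $ip\log(1/p)\to\infty$. For $d$-regular graphs with $p=(1+\eps)/d$, Diskin, Erde, Kang and Krivelevich \cite{DEKK} need much less expansion than this. Example~\ref{Enone} shows that a cut condition as weak as theirs is not enough for general matrices.

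Without any expansion, Christoph, Morawski and Wigderson \cite{CMW} show that a component of order $\Omega(\lambda)$ is likely to appear once $p\ge(1+\eps)/\lambda$, where $\lambda$ is the spectral radius of $H$. They use an exploration weighted by an eigenvector, and the lower bound in Lemma~\ref{Llocal} is a non-linear relative of that argument. Lower bounds on cuts of all sizes are used by Alon \cite{Alon} to prove connectedness, and by Hartarsky, Severo and Teixeira \cite{HST} to bound the probability that two given vertices are not joined. These three results do not identify the asymptotic order of the giant component near the phase transition.

\section{Further remarks}\label{Sfurther}

Theorem~\ref{Tmain} gives sufficient conditions for every $\eta_n\to0$ with $\eta_n\ge1/n$, but it does not determine the exact threshold in two ranges. One is where $n\eta_n$ is bounded, and the other is where $n\eta_n/\log n$ tends to a constant in $(0,1/4)$.

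We also do not know the best constant in the first condition of \eqref{condgen}, only that it lies between $c_*$ and $2$. One factor of $2$ in our bound comes from the square root in Lemma~\ref{Lghost}(i). For small entries we avoided it by using Lemma~\ref{Lghost}(ii) and the uniform continuity of $\rho$. For general entries we have no substitute for that continuity.

\end{document}
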